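\documentclass[prl,twocolumn,fleqn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\overline{\Delta\chi^2}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\head}[1]{\vspace{.4cm}\noindent{\bf #1}\par}
\newcommand{\ques}[1]{\vspace{.2cm}\noindent{\it #1}\par}

\begin{document}

\title{Guaranteed Sensitivity to the Neutrino Mass Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The Bayesian formula of Ciuffoli, Evslin and Zhang for the median
sensitivity to the mass hierarchy assumes that the two hierarchies predict
parallel hyperplanes. We prove that, evaluated at the gap between the convex
hulls of the predictions, it is a lower bound for arbitrary nonlinear
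nuisance parameters and arbitrary priors whenever the squared gap exceeds
$2/\pi$. The parallel model is then the unique worst case. We also obtain the
exact worst case for every quantile of the Bayes factor. For linear models we
prove that the median $\Delta\chi^2$ lies between $\T-1$ and $\T$, for any
number of nuisance parameters and any angles between the hyperplanes. Both
limits are optimal.
\end{abstract}

\maketitle

The neutrino mass hierarchy is not yet settled. A recent global fit prefers
the normal hierarchy (NH) to the inverted hierarchy (IH) by between 2.1 and
14.2 units of $\chi^2$, depending on the atmospheric data
included~\cite{nufit}. Such preferences are measured by
\begin{equation}
\Delta\chi^2=\chi^2_I-\chi^2_N ,
\end{equation}
with each term minimized over the nuisance parameters. Forecasts usually quote
its Asimov value $\T$, obtained from data without fluctuations.

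Extending work of Qian et al.~\cite{qian}, Ciuffoli, Evslin and
Zhang~\cite{cez} showed that $\Delta\chi^2$ is Gaussian, with mean $\T$ and
width $2\sqrt{\T}$, if the predictions of the two hierarchies fill parallel
hyperplanes. The median experiment then gives the true hierarchy the posterior
probability $(1+e^{-\T/2})^{-1}$. In one-sided standard deviations this is a
sensitivity $s(\T)$, where
\begin{equation}
s(t)=\Phi^{-1}\left(\frac{1}{1+e^{-t/2}}\right). \label{s}
\end{equation}
Here and below $\Phi$ and $\phi$ are the standard normal distribution function
and density. The Gaussian case is also treated in
Refs.~\cite{blennow,vitells,nufit}.

Less is known when the hyperplanes are tilted or curved. For tilted
hyperplanes, Ref.~\cite{bchs} showed that the mean is still $\T$ and that the
Gaussian approximation returns when $\T$ is large compared with the number of
parameters. The nonlinear dependence on the CP phase $\delta$ has been handled
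by simulation and by approximate Gaussian
mixtures~\cite{blennow,bchs,ciuffoli}. Ref.~\cite{ciuffoli} stresses that the
median experiment then need not be the Asimov one. In statistics, the optimal
test between convex sets of Gaussian means is known~\cite{burnashev,gjn}. It
controls the error rates of a linear statistic, which do not determine the
quantiles of the Bayes factor.

What does Eq.~(\ref{s}) say about an experiment that violates its assumptions?
We give two answers, both to our knowledge new. Eq.~(\ref{main}) is the
optimal bound on the distribution of the Bayes factor, for any model and any
priors with a given gap between the hierarchies. It turns Eq.~(\ref{s}) into
the guarantee (\ref{median}). Eq.~(\ref{linear}) locates the median to within
one unit of $\chi^2$ in every linear model, at every true value of the
nuisance parameters.

\head{Marginalized nuisance parameters}

As in Ref.~\cite{cez}, we take the data to be Gaussian with a known covariance
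that does not depend on the hierarchy or the parameters, and we count external
constraints as further data. After a linear change of variables
\begin{equation}
\by=\bmu+\bg ,
\end{equation}
where $\bmu\in\mathbb R^n$ is the prediction and $\bg$ is a standard Gaussian
vector. Squared distances are then values of $\chi^2$.

In each hierarchy the prior on the nuisance parameters induces a probability
measure on $\bmu$, which we call $\pi_N$ or $\pi_I$. These may be any two
probability measures. With $\phi_n$ the density of $\bg$, define
\begin{equation}
m_{N,I}(\by)=\int\phi_n(\by-\bmu)\,d\pi_{N,I},\quad
\kappa=2\ln\frac{m_N}{m_I}.
\end{equation}
If the hierarchies are equally probable a priori, the posterior probability of
the NH is $(1+e^{-\kappa/2})^{-1}$ and the sensitivity achieved is
$s(\kappa)$. We write $P_N$ and $P_I$ for probabilities when $\by$ has density
$m_N$ and $m_I$. We take the NH to be true, the other case being symmetric.

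Define the {\it gap} $D$ to be the distance between the convex hulls of the
supports of $\pi_N$ and $\pi_I$, and suppose for now that $D>0$. Let $D\be$ be
the shortest vector in the closure of the set of differences of points of the
two hulls. By convexity every such difference has a component of at least $D$
along $\be$. So, after shifting the origin, $\xi=\be\cdot\bmu$ obeys
\begin{equation}
\xi\ge D\ \ \text{(NH)},\qquad \xi\le0\ \ \text{(IH)}. \label{slab}
\end{equation}
The bounds below use only Eq.~(\ref{slab}), so any direction which separates
the predictions gives a valid guarantee.

The gap requires no pseudo-experiments. If both sets of predictions are
convex, as in a linear model with parameters confined to intervals, $D^2$ is
just the smallest value $\T_{\min}$ of $\T$. The same is true when $\delta$
traces out two ellipses, each outside the other, in the plane of neutrino and
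antineutrino rates. In general, if every point of each hull is within $r$ of a
prediction of that hierarchy, the triangle inequality gives
$\T_{\min}^{1/2}-2r\le D\le\T_{\min}^{1/2}$.

\head{Separated hierarchies}

Fix a real threshold $t$. We will bound $P_N(\kappa<t)$ one line at a time.
Write $\by=(u,\bv)$ and $\bmu=(\xi,{\boldsymbol\eta})$, the first components
being along $\be$. For each $\bv$, weight $\pi_N$ and $\pi_I$ by
$\phi_{n-1}(\bv-{\boldsymbol\eta})$ and call the resulting measures on $\xi$
respectively $\alpha_\bv$ and $\beta_\bv$. Then
\begin{equation}
m_N=\int\phi(u-\xi)\,d\alpha_\bv,\quad m_I=\int\phi(u-\xi)\,d\beta_\bv ,
\end{equation}
and the total masses $|\alpha_\bv|$ and $|\beta_\bv|$ each integrate over
$\bv$ to one. The Bayes factor is
\begin{equation}
e^{\kappa/2}=e^{Du}\,
\frac{\int e^{u(\xi-D)-\xi^2/2}\,d\alpha_\bv}
     {\int e^{u\xi-\xi^2/2}\,d\beta_\bv}.
\end{equation}
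By Eq.~(\ref{slab}) the fraction is nondecreasing in $u$, so $\kappa$
increases continuously and strictly from $-\infty$ to $\infty$ along each
line. In particular $\kappa$ has no atoms and a unique median. There is a
single $w=w(\bv)$ with
\begin{equation}
m_N(w,\bv)=e^{t/2}m_I(w,\bv), \label{cross}
\end{equation}
and
\begin{equation}
P_N(\kappa<t)=\int d\bv\int\Phi(w-\xi)\,d\alpha_\bv . \label{fail}
\end{equation}

We will need the function $h(x)=\phi(x)/\Phi(-x)$, which is the mean of a
standard Gaussian $g$ conditioned on $g>x$. It exceeds $x$, takes every
positive value, and obeys
\begin{equation}
h'=h\,(h-x)=1-{\rm Var}(g\,|\,g>x)\in(0,1).
\end{equation}
Hence there is a unique $z_*$ with
\begin{equation}
h(z_*)=D,\quad\text{and}\quad D-1/D<z_*<D. \label{zstar}
\end{equation}
Also, for every $\lambda>0$,
\begin{align}
G_\lambda(x)&=\max\{0,\Phi(-x)-\lambda\phi(x)\}\nonumber\\
&=\Phi(-x)\max\{0,1-\lambda h(x)\}
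\end{align}
is nonincreasing, and strictly decreasing wherever it is positive.

Choose any $z_1\le z_*$ and set $w_1=D-z_1>0$ and $c=\phi(w_1)/D$. The
function
\begin{equation}
f(x)=\Phi(x-D)-c\,\frac{\phi(x-D)}{\phi(x)}
\end{equation}
has derivative $\phi(x-D)[1-\phi(w_1)/\phi(x)]$. On $x\ge0$ it therefore has a
unique maximum, at $w_1$, with value
\begin{equation}
A=\Phi(-z_1)-\frac{\phi(z_1)}{D}
 =\Phi(-z_1)\left[1-\frac{h(z_1)}{D}\right]\ge0 .
\end{equation}

Now on each line put $w_+=\max\{w,0\}$ and $\lambda=c/\phi(w_+)$. If
$\xi\ge D$ then $\xi-w\ge D-w_+$, and so
\begin{align}
\Phi(w-\xi)-\lambda\phi(w-\xi)&\le G_\lambda(D-w_+)\nonumber\\
&=\max\{0,f(w_+)\}\le A. \label{one}
\end{align}
If instead $\xi\le0$ then $|w-\xi|\ge w_+$, and so
\begin{equation}
\lambda\phi(w-\xi)\le c. \label{two}
\end{equation}
Using Eqs.~(\ref{one}), (\ref{cross}) and (\ref{two}) in that order,
\begin{align}
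\int\Phi(w-\xi)\,d\alpha_\bv&\le A|\alpha_\bv|+\lambda m_N(w,\bv)\nonumber\\
&=A|\alpha_\bv|+\lambda e^{t/2}m_I(w,\bv)\nonumber\\
&\le A|\alpha_\bv|+c\,e^{t/2}|\beta_\bv| .
\end{align}
The constants $A$ and $c$ are the same on every line, so Eq.~(\ref{fail})
yields
\begin{equation}
P_N(\kappa<t)\le A+c\,e^{t/2}. \label{master}
\end{equation}

It remains to choose $z_1$. Let
\begin{equation}
z=\frac{D^2-t}{2D},\quad\text{so that}\quad
c\,e^{t/2}=\frac{\phi(z_1)}{D}\,e^{-D(z-z_1)} .
\end{equation}
Taking $z_1=\min\{z,z_*\}$ gives our main result. {\it For all priors with gap
$D>0$, in any dimension, and for all real $t$,}
\begin{align}
&P_N(\kappa<t)\le q(D,t),\nonumber\\
&q(D,t)=\begin{cases}
\Phi(-z), & z\le z_*,\\
\Phi(-z_*)\,e^{-D(z-z_*)}, & z>z_* .
\end{cases} \label{main}
\end{align}
The first case is exactly the Gaussian distribution of Refs.~\cite{qian,cez}
with $\T=D^2$. By Eq.~(\ref{zstar}) it applies to every $t\ge2-D^2$.

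For comparison, the linear test of Refs.~\cite{burnashev,gjn} compares $u$
with a fixed threshold. Splitting the event $\kappa<t$ at $u=D-z$ gives
\begin{align}
P_N(\kappa<t)&\le P_N(u<D-z)+e^{t/2}P_I(u\ge D-z)\nonumber\\
&\le\Phi(-z)+e^{t/2}\Phi(z-D).
\end{align}
For $z\le z_*$, Eq.~(\ref{main}) removes the second term entirely. That term
doubles the bound at $t=0$ and pushes it above $1/2$ at $t=D^2$.

\ques{What sensitivity is guaranteed at the median experiment?}

At $t=D^2$ we have $z=0$, and $z_*\ge0$ precisely when
$D\ge h(0)=\sqrt{2/\pi}$. Thus for $D^2\ge2/\pi$
\begin{equation}
\med\kappa\ge D^2,\qquad \med s(\kappa)\ge s(D^2). \label{median}
\end{equation}
For example, if $D^2=9$ then at least half of all experiments give the true
hierarchy a posterior probability of 98.9\% or more, which is $2.3\sigma$.
There is no penalty for the number of nuisance parameters or for the volume of
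their priors. A prior probability $b$ for the NH merely adds $2\ln[b/(1-b)]$
to the arguments of $s$.

\ques{Second, how often will a given sensitivity be reached?}

A sensitivity $s_0\ge0$ requires $\kappa\ge t_0=2\ln[\Phi(s_0)/\Phi(-s_0)]$.
If $D^2\ge2$ then $t_0\ge2-D^2$, so this happens with probability
\begin{equation}
p(s_0)\ge\Phi\left(\frac{D^2-t_0}{2D}\right).
\end{equation}
The right hand side is the formula for $p(s)$ in Ref.~\cite{cez}. At $s_0=0$
it is their probability of success $\Phi(D/2)$. All three formulas of that
paper are therefore lower bounds for general nuisance parameters.

\ques{Third, can these guarantees be improved?}

They cannot. Suppose that $\pi_I$ is supported on $\xi=0$ and $\pi_N$ is its
translate by $D\be$. This is the parallel model. In it $\kappa=2Du-D^2$, and
so $P_N(\kappa<t)=\Phi(-z)$.

When $z<z_*$ no other model attains the bound. Indeed $A>0$, so equality in
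Eq.~(\ref{one}) forces $w=w_1$ and $\xi=D$, and equality in Eq.~(\ref{two})
then forces $\xi=0$. These must hold for almost every $\bv$, and almost
everywhere with respect to $\alpha_\bv$ and $\beta_\bv$ respectively. Since
$e^{t/2}=\phi(z)/\phi(w_1)$, Eq.~(\ref{cross}) reduces to
$|\alpha_\bv|=|\beta_\bv|$. Convolution with a Gaussian is injective, so the
two priors have the same distribution of ${\boldsymbol\eta}$ and the model is
parallel. In particular, for $D^2>2/\pi$ the inequalities (\ref{median}) are
strict in every other model.

When $z>z_*$, let $\epsilon=e^{-D(z-z_*)}$. Put $\pi_I$ at the origin, and let
$\pi_N$ have weight $\epsilon$ at $D\be$ and $1-\epsilon$ at $L\be$. As
$L\to\infty$ the Bayes factor tends pointwise to $\epsilon\,e^{Du-D^2/2}$,
which is below $e^{t/2}$ when $u-D<-z_*$. The first component alone thus
contributes $\epsilon\,\Phi(-z_*)=q(D,t)$ in the limit. So {\it $q(D,t)$ is
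the supremum of $P_N(\kappa<t)$ over all models with gap $D$, for every $D$
and $t$.}

The condition $D^2\ge2/\pi$ is also needed. In the second case of
Eq.~(\ref{main}), $\ln q$ is the tangent at $z_*$ to the strictly concave
function $\ln\Phi(-z)$. If $z_*<0$ then $q(D,D^2)>1/2$, and Eq.~(\ref{median})
fails in some model.

Finally, $D^2$ cannot be replaced by $\T_{\min}$. Let the NH predict the
origin, and let the IH predict with equal weights the $2n$ points at $\pm R$
on the coordinate axes. Then $\T=R^2$, but
\begin{equation}
e^{-\kappa/2}=\frac{e^{-R^2/2}}{n}\sum_{i=1}^n\cosh(Ry_i)
\end{equation}
tends to 1 in probability as $n\to\infty$, by the law of large numbers. No
positive guarantee on the median $\kappa$ can depend on $\T$ alone.

\head{Overlapping hierarchies}

The hulls may overlap, for instance because some values of $\delta$ are
degenerate with the other hierarchy. One can then ask about a favorable range
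$S$ of true NH parameters, of prior weight $\omega>0$. Divide the IH
parameters into pieces $j=1,\dots,M$ of positive weight, such as the two
octants of $\theta_{23}$, and let $D_j>0$ be the gap between $S$ and piece
$j$.

Let $m_S$ and $m_j$ be the densities of $\by$ under the correspondingly
conditioned priors. We have $m_N\ge\omega m_S$ and $m_I\le\max_jm_j$. So
$\kappa<t$ implies $m_S/m_j<e^{t/2}/\omega$ for some $j$, and Eq.~(\ref{main})
gives
\begin{equation}
P_N(\kappa<t\,|\,S)\le\sum_{j=1}^Mq(D_j,\,t-2\ln\omega).
\end{equation}
Here $\kappa$ is still computed with the full priors.

For $M=1$ and $D_1^2\ge2/\pi$, the median of $\kappa$ given $S$ is at least
$D_1^2+2\ln\omega$. This is again optimal, as one sees by taking $S$ and the
IH to be single points and sending the rest of $\pi_N$ to infinity. For
example, if half of the range of $\delta$ has $D_1^2=9$, the median $\kappa$
over that half is at least 7.6, however degenerate the other half may be.

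\head{Non-parallel nuisance parameters}

So far we have averaged over the true parameters. In linear models we can fix
them and bound the median from both sides. Let the predictions fill two
$K$-dimensional hyperplanes, with arbitrary direction spaces $V_N$ and $V_I$
and orthogonal projectors $\Pi_N$ and $\Pi_I$ onto these. The comparison of
such models is a classical problem~\cite{efron}. Flat priors with equal
densities per unit volume on the hyperplanes give $\kappa=\Delta\chi^2$
exactly.

Fix a true NH prediction, and let $\bd$ be the vector to it from the nearest
IH prediction. Then $\bd\perp V_I$ and $\T=|\bd|^2$, which we take to be
positive. Minimizing each $\chi^2$ gives
\begin{equation}
\Delta\chi^2=\T+2\bd\cdot\bg+|\Pi_N\bg|^2-|\Pi_I\bg|^2 . \label{quad}
\end{equation}
As a nonconstant polynomial in $\bg$, this has no atoms and a unique median.

We will use Jordan's principal angles~\cite{jordan}. Given two subspaces of
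equal dimension, $\mathbb R^n$ is an orthogonal sum of two-dimensional planes
and a remainder, all invariant under both projectors. On the remainder the
projectors agree. Plane $j$ contains one line from each subspace, and the
lines meet at an angle $\theta_j\in(0,\pi/2]$. There the difference of the
projectors has eigenvalues $\pm\sigma_j$, with $\sigma_j=\sin\theta_j$.

The variance of Eq.~(\ref{quad}) is thus $4\T+4\sum_j\sigma_j^2$. With many
nuisance parameters it can be arbitrarily larger than in the parallel model.
Nevertheless the median hardly moves.

\ques{How far below $\T$ can the median lie?}

For $K=0$ the median is $\T$, so let $K\ge1$. The idea is to freeze one NH
parameter. Choose a subspace $V'\subset V_N$ of dimension $K-1$ orthogonal to
$\bd$. Since $V_I$ has larger dimension than $V'$, it contains a unit vector
$\mathbf f$ orthogonal to $V'$. Let $V''$ be the orthogonal complement of
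$\mathbf f$ in $V_I$, and let $\Pi'$ and $\Pi''$ project onto $V'$ and $V''$.
As $|\Pi_N\bg|\ge|\Pi'\bg|$, Eq.~(\ref{quad}) implies
\begin{align}
&\Delta\chi^2-\T+1\ge W+Y,\qquad Y=1-({\mathbf f}\cdot\bg)^2,\nonumber\\
&W=2\bd\cdot\bg+|\Pi'\bg|^2-|\Pi''\bg|^2 .
\end{align}
The vectors $\bd$ and $\mathbf f$ and the space $V'+V''$ are mutually
orthogonal. Hence $Y$, $\bd\cdot\bg$ and the quadratic part of $W$ are
independent.

The spaces $V'$ and $V''$ have equal dimension, so that quadratic part is a
sum of terms $\sigma'_j(a_j^2-b_j^2)=\sigma'_j(a_j+b_j)(a_j-b_j)$ in
independent standard Gaussians $a_j,b_j$. Conditioned on all the $a_j+b_j$,
the variable $W$ is a centered Gaussian of variance at least $4\T$. Its
unconditional density $p_W$ is therefore even, and strictly decreasing on
$x\ge0$. It follows that
\begin{align}
&P(W+Y\ge0)=\frac12+\int_0^\infty p_W(x)\,r(x)\,dx,\nonumber\\
&r(x)=P(Y>x)-P(Y<-x).
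\end{align}

We finish with a single-crossing argument, as in Ref.~\cite{vanzwet}. The
integral of $r$ over $x>0$ is the mean of $Y$, which vanishes. For $0<x<1$ we
have $r'(x)=p_1(1+x)-p_1(1-x)<0$, where $p_1$ is the decreasing density of a
$\chi^2$ variable with one degree of freedom. For $x\ge1$ we have $r(x)<0$. So
$r$ changes sign once, from positive to negative, at some $x_0$, and
\begin{equation}
\int_0^\infty p_W\,r\,dx=\int_0^\infty[p_W(x)-p_W(x_0)]\,r(x)\,dx>0 .
\end{equation}
Therefore $\Delta\chi^2\ge\T-1$ with probability greater than $1/2$.

\ques{Second, can the median exceed $\T$?}

Apply Jordan's decomposition to $V_N$ and $V_I$. Label the remainder by $j=0$,
with $\sigma_0=0$, and let $T_j$ be the squared length of the $j$th component
of $\bd$. In each plane this component is perpendicular to the IH line, so
$\Pi_N-\Pi_I$ has expectation value $T_j\sigma_j^2$ in it. Its squared
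components along the two eigenvectors are thus $T_j(1\pm\sigma_j)/2$.

A standard Gaussian $g$ obeys
\begin{equation}
\big\langle e^{i\tau(\ell g^2+2ag)}\big\rangle
=\frac{e^{-2a^2\tau^2/(1-2i\ell\tau)}}{\sqrt{1-2i\ell\tau}} .
\end{equation}
Multiplying these factors, the characteristic function of $\Delta\chi^2-\T$ is
$\rho\,e^{-i\psi}$, where with $x_j=4\sigma_j^2\tau^2$
\begin{equation}
\rho=\prod_j\frac{e^{-2T_j\tau^2/(1+x_j)}}{\sqrt{1+x_j}},\quad
\psi=\sum_j\frac{T_j\tau x_j}{1+x_j}.
\end{equation}
Fourier inversion~\cite{imhof} gives the absolutely convergent integral
\begin{equation}
P(\Delta\chi^2>\T-a)=\frac12+\int_0^\infty\!\rho\,\sin(a\tau-\psi)\,
\frac{d\tau}{\pi\tau}. \label{inv}
\end{equation}

Set $a=0$. If $\psi$ vanishes identically then the median is $\T$. Otherwise
$\psi$ increases from $0$ to $\infty$ and
\begin{equation}
\tau\psi'=\sum_jT_j\,\frac{\tau x_j(3+x_j)}{(1+x_j)^2}.
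\end{equation}
Each nonzero term increases with $\tau$, since the derivative of its logarithm
with respect to $\ln\tau$ is $(x_j^2+2x_j+9)/[(1+x_j)(3+x_j)]>0$. Meanwhile
$\rho$ decreases. In the variable $\psi$, the integral in Eq.~(\ref{inv}) is
then minus the integral of $\sin\psi$ against the strictly decreasing positive
weight $\rho/(\pi\tau\psi')$. Each positive half-period of $\sin\psi$
outweighs the following negative one, so $P(\Delta\chi^2>\T)<1/2$.

Together with the previous answer this proves our second result. {\it For any
two hyperplanes of equal dimension and any true parameters with $\T>0$,}
\begin{equation}
\T-1<\med\Delta\chi^2\le\T . \label{linear}
\end{equation}
With the flat priors above, the median sensitivity lies between $s(\T-1)$ and
$s(\T)$. For $\T=9$ this is the range from $2.1\sigma$ to $2.3\sigma$, whether
there is one nuisance parameter or a thousand. Inequalities of this type have
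been studied for a single noncentral $\chi^2$ variable~\cite{sen} and for
generalized hyperbolic distributions~\cite{gaunt}.

\ques{Third, where in this range does the median fall?}

Let $\bar\sigma^2=\sum_jT_j\sigma_j^2/\T=|\Pi_N\bd|^2/|\bd|^2$, and scale
$\bd$ so that $\T\to\infty$. Substituting $\tau=x/\sqrt{\T}$, the integral in
Eq.~(\ref{inv}) multiplied by $\sqrt{\T}$ tends to
\begin{equation}
\frac1\pi\int_0^\infty e^{-2x^2}(a-4\bar\sigma^2x^2)\,dx
=\frac{a-\bar\sigma^2}{\sqrt{8\pi}} .
\end{equation}
The limit is justified because for $\tau\le1$ the rescaled integrand is
dominated by $e^{-2x^2/5}(|a|+4x^2)$, while the range $\tau>1$ contributes
$O(\T^{1/2}e^{-2\T/5})$. The sign changes at $a=\bar\sigma^2$, and so
\begin{equation}
\T-\med\Delta\chi^2\ \longrightarrow\ \bar\sigma^2 .
\end{equation}
Parallel hyperplanes have $\bar\sigma^2=0$, and two perpendicular lines in a
plane have $\bar\sigma^2=1$. Neither side of Eq.~(\ref{linear}) can be
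improved.

\head{Frequentist confidence}

Return to arbitrary priors with gap $D$. How often will the Bayes factor
strongly favor the wrong hierarchy? Exchange the hierarchies in
Eq.~(\ref{master}), replace $t$ by $-t$ and take $z_1=z_*$, so that $A=0$.
This gives, for every $t$,
\begin{equation}
P_I(\kappa>t)\le\frac{\phi(D-z_*)}{D}\,e^{-t/2}
\le\frac{e^{-t/2}}{\sqrt{2\pi}\,D}. \label{pval}
\end{equation}
The universal bound on misleading evidence is $e^{-t/2}$~\cite{royall}. The
gap improves it by a factor of at least $\sqrt{2\pi}\,D$.

Evaluated at the observed $\kappa$, Eq.~(\ref{pval}) bounds the $p$ value of
the IH, averaged over $\pi_I$, without any simulation. By Eq.~(\ref{median}),
for $D^2\ge2/\pi$ this bound is at most $\phi(D)/D$ in the median experiment.
For $D^2=9$ that is $2.97\sigma$, to be compared with $3\sigma$ in the
parallel model~\cite{cez,bchs}.

The scope of these results should be kept in mind. All of them assume Gaussian
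data with a fixed covariance, so they do not cover small Poisson counts. In
nonlinear models they concern the marginalized statistic $\kappa$, with true
parameters drawn from the prior, and they are conservative when most of the
prior lies far from the gap. Only in linear models have we controlled the
minimized statistic $\Delta\chi^2$ at each true value of the parameters.

\begin{thebibliography}{99}

\bibitem{nufit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni,
I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, arXiv:2612.27390.

\bibitem{qian} X.~Qian et al., Phys.\ Rev.\ D {\bf 86}, 113011 (2012),
arXiv:1210.3651.

\bibitem{cez} E.~Ciuffoli, J.~Evslin and X.~Zhang, JHEP {\bf 01} (2014) 095,
arXiv:1305.5150.

\bibitem{blennow} M.~Blennow, arXiv:1311.3183.

\bibitem{vitells} O.~Vitells and A.~Read, arXiv:1311.4076.

\bibitem{bchs} M.~Blennow, P.~Coloma, P.~Huber and T.~Schwetz, JHEP {\bf 03}
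(2014) 028, arXiv:1311.1822.

\bibitem{ciuffoli} E.~Ciuffoli, arXiv:1704.08043.

\bibitem{burnashev} M.~V.~Burnashev, Theory Probab.\ Appl.\ {\bf 24}, 107
(1979).

\bibitem{gjn} A.~Goldenshluger, A.~Juditsky and A.~Nemirovski, Electron.\ J.\
Stat.\ {\bf 9}, 1645 (2015), arXiv:1311.6765.

\bibitem{efron} B.~Efron, J.\ Amer.\ Statist.\ Assoc.\ {\bf 79}, 791 (1984).

\bibitem{jordan} C.~Jordan, Bull.\ Soc.\ Math.\ France {\bf 3}, 103 (1875);
\AA.~Bj\"orck and G.~H.~Golub, Math.\ Comp.\ {\bf 27}, 579 (1973).

\bibitem{vanzwet} W.~R.~van Zwet, Statist.\ Neerlandica {\bf 33}, 1 (1979).

\bibitem{imhof} J.~Gil-Pelaez, Biometrika {\bf 38}, 481 (1951); J.~P.~Imhof,
Biometrika {\bf 48}, 419 (1961).

\bibitem{sen} P.~K.~Sen, Sankhy\=a A {\bf 51}, 106 (1989).

\bibitem{gaunt} R.~E.~Gaunt and F.~Ouimet, arXiv:2609.20212.

\bibitem{royall} R.~Royall, J.\ Amer.\ Statist.\ Assoc.\ {\bf 95}, 760 (2000).

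\end{thebibliography}

\end{document}
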